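# Speckle or log-normal statistics of the resistance in a coherently amplifying or absorbing disordered chain

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the distribution of the four-probe resistance $R_4$ of a tight-binding chain with site disorder of strength $w$ and a constant imaginary potential $\eta$ of either sign. Whenever the length $L$ greatly exceeds the localization length $\xi$, $R_4$ is close in law to an explicit speckle intensity times an independent log-normal factor. The error is bounded by a power of $\xi/L$, uniformly for $w$ and $\eta$ in any bounded range, at every energy inside the band. This gives a necessary and sufficient condition for $u=\ln(1+R_4)$ to become Gaussian. The condition $L\gg\xi$ is not sufficient, while $L\gg\xi^5$ always is, and the exponent 5 cannot be lowered. We also find the exact order of the variance for all parameters, its weak-coupling asymptotics away from the band centre, and the kurtosis throughout the crossover.

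PACS numbers: 05.40.-a, 42.25.Dd, 71.55.Jv, 72.15.Rn

---

Waves in a random medium with loss or gain are commonly described by adding a constant imaginary part to a random potential. In one dimension the transmittance $T$ of a long sample then decays exponentially for either sign of this part, whereas the reflectance $R$ distinguishes the two signs. Sen [1] proposed $u=\ln(1+R_4)$, with $R_4=R/T$, as a common variable for both cases. He found numerically that $\langle u\rangle$ grows linearly with $L$ and that ${\rm var}(u)$ can be smaller than $\langle u\rangle$ by orders of magnitude. From the kurtosis he concluded that $u$ does not become Gaussian.

Analytical work bearing on this question is of two kinds. The first concerns weak disorder. Fokker–Planck theory [2–4] gives a log-normal $T$ and a formula for ${\rm var}(\ln T)$, which was tested numerically in [5]. Its random-phase assumption fails once the ordered lossy medium reflects more than the disorder does [6]. At strong absorption the input impedance has a Gaussian distribution [7]. Rigorous expansions are known for the variance without absorption [8], and for the Lyapunov exponent and the stationary reflectance with absorption [9]. The variance with absorption is left open in [9].

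The second kind is the limit theory of products of random matrices [10]. The Berry–Esseen theorem of Dinh, Kaufmann and Wu [11] for matrix elements in $SL(2,\mathbb C)$ gives a Gaussian limit at fixed parameters, and so already speaks against the conclusion of [1]. It does not control how the error depends on the parameters, so it does not say how long the chain must be or what the law is before then. In this work we answer both questions, without a random-phase or continuum approximation.

The chain is described by
$$(E-v_n-i\eta)\psi_n=\psi_{n-1}+\psi_{n+1},\qquad 1\le n\le L, \tag{1}$$
and is attached to perfect leads with zero site energy. Positive $\eta$ means absorption. For amplification we use the stationary scattering solution, as in [1]. We take $v_n=w\omega_n$, where the $\omega_n$ are independent, identically distributed and bounded, with mean 0, variance 1 and a bounded density. The box distribution of [1] has $w^2=W^2/12$.

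Fix $E=2\cos k$ with $0<k<\pi$, fix any $M$, and let $0<w\le M$ and $|\eta|\le M$. The positive constants $c,C$ may depend on $E$, $M$, the law of $\omega_n$ and the order of a moment, but *never on $w$, $\eta$ or $L$*. We write $x\asymp y$ for $cy\le x\le Cy$, and ${\rm dist}(X,Y)=\sup_x|P(X\le x)-P(Y\le x)|$. Put
$$\Gamma=w^2+|\eta|,\qquad \kappa=\frac{|\eta|^3}{2w^2\sin^3k}. \tag{2}$$
Let $G,G_1$ be standard real Gaussians and $Z$ a circular complex Gaussian with $\langle|Z|^2\rangle=1$, all independent. The speckle intensity is
$$\Omega_\kappa=|\sqrt\kappa+Z|^2\quad(E\ne0),\qquad \Omega_\kappa=\kappa+G_1^2\quad(E=0). \tag{3}$$
We prove three statements.

**(A)** *The limits $2/\xi=\lim\langle\ln R_4\rangle/L$ and $\sigma^2=\lim{\rm var}(\ln R_4)/L$ exist, and*
$$\xi^{-1}\asymp\Gamma,\qquad \sigma^2\asymp \frac{w^4}{\Gamma}+E^2w^2\eta^2. \tag{4}$$
*For $E\neq0$ and $\Gamma\to0$, uniformly in $y=8|\eta|\sin k/w^2$,*
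$$\sigma^2\sim\frac{w^2}{2\sin^2k}\int_0^\infty\frac{te^{-t}}{t+y}\,dt+\frac{w^2\eta^2\cos^2k}{4\sin^6k}. \tag{5}$$

**(B)** *Let $Y=\ln\Omega_\kappa+\sigma\sqrt L\,G$. For every $L\ge C\xi$ there is a nonrandom $\mu$ such that*
$${\rm dist}(\ln R_4,\ \mu+Y)\le C(\xi/L)^{1/12}. \tag{6}$$
*The cumulants of each order $j\ge2$ satisfy*
$$|{\rm cum}_j(\ln R_4)-{\rm cum}_j(Y)|\le C(\xi/L)^{1/13}({\rm var}\,Y)^{j/2}. \tag{7}$$

**(C)** *Along any sequence of $(w,\eta,L)$ with $L/\xi\to\infty$, the standardized $\ln R_4$ tends to $G$ in law if and only if*
$$\frac{Lw^4}{\Gamma}+\frac{|\eta|^3}{w^2}\to\infty\quad(E\ne0),\qquad \frac{Lw^4}{\Gamma}+L|\eta|^5\to\infty\quad(E=0). \tag{8}$$
*The same holds for $u$, provided $\langle\ln R_4\rangle\to\infty$.*

The first term of (5) is the Fokker–Planck prediction [3,4]. We treat in turn the localization length, the variance, the reflected wave, and the full distribution.

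Let the wave be incident from the right, with $\psi_0=e^{ik}$ and $\psi_1=1$. The transmitted intensity is then 1, so $R_4$ is the reflected intensity:
$$4\sin^2k\;R_4=|\psi_{L+1}-e^{-ik}\psi_L|^2=|\det(E-\mathcal H-e^{ik}P_1-e^{-ik}P_L)|^2. \tag{9}$$
Here $\mathcal H$ is the hamiltonian of the sample and $P_n$ projects on site $n$. Complex conjugation followed by reversal of the sample changes only the sign of $\eta$. Hence the law of $R_4$ is exactly even in $\eta$, which is the duality of [2,3]. From now on $\eta\ge0$.

The ordered chain is described by $\lambda=e^{ik_s-\gamma}$, where $E=2\cosh\gamma\cos k_s$, $\eta=2\sinh\gamma\sin k_s$ and $0<k_s<\pi$. Define
$$a=\frac1{\lambda-\lambda^{-1}},\qquad r_0=\frac{\lambda-e^{ik}}{e^{ik}-\lambda^{-1}}. \tag{10}$$
Then $\gamma\asymp\eta$, $|a|\asymp1$, $|{\rm Re}\,a|\asymp|E|\eta$ and $|r_0|=\eta/|e^{ik}-\lambda^{-1}|^2\asymp\eta$. For small $\eta$ we have $k_s=k+O(\eta^2)$ and, up to factors $1+O(\eta)$,
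$$\gamma=\frac{\eta}{2\sin k},\quad a=\frac{-i}{2\sin k},\quad {\rm Re}\,a=-\frac{\eta\cos k}{4\sin^3k},\quad |r_0|=\frac{\eta}{4\sin^2k}.$$
At $E=0$, $\lambda^2$ and $r_0$ are real and $a$ is imaginary. We shall use the scales
$$s=\frac{w}{\sqrt\Gamma},\qquad q=s+\eta,\qquad \delta=\begin{cases}sq,&E\ne0,\\ s^2,&E=0,\end{cases}\qquad b=\frac{\delta}{q^2}. \tag{11}$$
A *block* consists of $\ell=\lceil1/\Gamma\rceil$ sites, and $N=\Gamma L$. It will turn out that $q$ is the size of the reflection amplitude and $s$ the size of its random part. One block contributes a fluctuation $\delta$ to $\ln R_4$, and the illuminated end contributes $b$. The second claim in (4) reads $\sigma^2\asymp\Gamma\delta^2$.

Write $\psi_{n+1}=A_n+B_n$ and $\psi_n=\lambda A_n+\lambda^{-1}B_n$. Eq. (1) becomes
$$\binom{A_n}{B_n}=g(v_n)\binom{A_{n-1}}{B_{n-1}},\qquad g(v)=\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}\left[1+av\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right], \tag{12}$$
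with $\det g=1$. The flux $J_n={\rm Im}(\psi_n\bar\psi_{n+1})$ obeys
$$J_n=J_{n-1}+\eta|\psi_n|^2, \tag{13}$$
so the condition $J\ge0$ is preserved. For $\rho=B/A$ this condition says that $\rho$ lies in the image $\mathbb D$ of the closed upper half plane under $z\mapsto(\lambda-z)/(z-\lambda^{-1})$. Since ${\rm Im}\,\lambda^{-1}\le-\sin k$, the set $\mathbb D$ is a disc of bounded radius. It contains 0 and lies within $O(\eta)$ of the unit disc. On it $|A|$ is comparable to the norm of $(A,B)$, and therefore $|1+av(1+\rho)|\asymp1$.

The scattering solution has $\rho_0=r_0$, and $\psi_L-e^{ik}\psi_{L+1}=(\lambda^{-1}-e^{ik})A_L(\rho_L-r_0)$. Thus
$$\ln R_4=c_0+2\gamma L+S_L+\ln Q,\qquad S_L=\sum_{n=1}^Lx_n,\qquad Q=|\rho_L-r_0|^2, \tag{14}$$
where $c_0=O(1)$ is nonrandom and $x_n=\ln|1+av_n(1+\rho_{n-1})|^2$. With $\rho=\rho_{n-1}$ and $v=v_n$, we have, uniformly on $\mathbb D$,
$$\rho_n=\lambda^2\left[\rho-av(1+\rho)^2+a^2v^2(1+\rho)^3+O(w^3)\right], \tag{15}$$
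$$x_n=2v\,{\rm Re}[a(1+\rho)]-v^2\,{\rm Re}[a^2(1+\rho)^2]+O(w^3). \tag{16}$$

We write $X=O_p(\epsilon)$ if $\|X\|_p=\langle|X|^p\rangle^{1/p}\le C_p\epsilon$ for every $p\ge2$. Sums of martingale differences are always estimated by Burkholder's inequality, $\|\sum d_j\|_p^2\le C_p\sum\|d_j\|_p^2$.

Let $s_n^2=w^2\min(n,1/\eta)$. For any starting point $\rho_0\in\mathbb D$, iteration of (15) gives
$$\rho_n-\lambda^{2n}\rho_0=-a\sum_{j=1}^n\lambda^{2(n-j+1)}(1+\rho_{j-1})^2v_j+O(s_n^2).$$
The left side is bounded, so it is $O_p(\min(s_n,1))$, and in particular $O_p(s)$. Inserting this bound back into the sum gives
$$\rho_n=\lambda^{2n}\rho_0+\zeta_n+O_p(s_n^2),\qquad \zeta_n=-a\sum_{j=1}^n\lambda^{2(n-j+1)}(1+\lambda^{2j-2}\rho_0)^2v_j. \tag{17}$$

We begin with the localization length. We claim that there is a fixed $\theta\in(0,1]$ such that, for $A_0=1$ and all $\rho_0\in\mathbb D$,
$$\langle|A_n|^{-2\theta}\rangle\le Ce^{-c\Gamma n}. \tag{18}$$
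This is Le Page's contraction estimate [10], here made uniform in $w$ and $\eta$. Both now and for the variance we divide the parameters into three regions:

(i) $s\le s_0$; (ii) $s>s_0$ and $w\le w_0$; (iii) $w\ge w_0$.

Each time $s_0$ is chosen small first, and $w_0$ afterwards. In region (ii), $\eta=O(w^2)$.

In region (i) the conditional mean of $|A_n/A_{n-1}|^{-2}$ is at most $e^{-2\gamma}(1+Cw^2)\le e^{-c\Gamma}$, so (18) holds with $\theta=1$.

In the other regions it suffices to find $n_1\le C/\Gamma$ with $\langle\ln|A_{n_1}|^2\rangle\ge c$ for all $\rho_0$. Indeed, $\ln|A_n|^2$ is a martingale with increments $O(w)$ plus a term $O(\Gamma n)$. By Azuma's inequality its exponential moments are bounded for $n\le C/\Gamma$. Hence $\langle|A_{n_1}|^{-2\theta}\rangle\le1-c\theta+C\theta^2$, and (18) follows by iteration for small $\theta$.

In region (ii) take $n_1=\lceil\Lambda/w^2\rceil$ with $\Lambda$ a large constant. Put $\beta=w^2/(4\sin^2k)$ and $z_\nu=n_1^{-1}\sum_{0\le j<n_1}\langle\rho_j^\nu\rangle$. By (16),
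$$\langle\ln|A_{n_1}|^2\rangle=n_1\left[2\gamma+\beta\,{\rm Re}(1+2z_1+z_2)+O(w^3)\right].$$
Averaging the $\nu$th power of (15) and summing over sites gives $(1-e^{2i\nu k})z_\nu=O(w^2)$. This is the oscillatory-phase argument of [12], and it settles $E\ne0$. At $E=0$ it removes only $z_1$ and $z_3$. There we keep the terms of order $w^2$ in the square of (15) and obtain
$$(4\gamma+12\beta)z_2=-\beta(1+3z_4)+O(w^2/\Lambda+w^3). \tag{19}$$
Since $|z_4|\le1+O(\eta)$, we get $|z_2|\le1/2$ for large $\Lambda$ and small $w_0$, which is enough.

Region (iii) is compact, and $\inf_{\rho_0}\langle\ln|A_n|^2\rangle$ is continuous in $(w,\eta)$. So we need only show that this infimum tends to infinity at each point. For $\eta>0$, Eq. (13) gives $J_2\ge c\eta$ and $J_{n+1}\ge(1+2\eta)J_{n-1}$, while $|A_n|^2\ge cJ_n$. For $\eta=0$ we use Furstenberg's theorem for the Anderson model [10]: the mean logarithmic growth per site converges to a positive limit, uniformly over real unit initial vectors. A complex vector is handled through its real or imaginary part. This proves (18).

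Two solutions with the same potential and $A_0=A_0'=1$ satisfy $\rho_n-\rho_n'=(\rho_0-\rho_0')/(A_nA_n')$. By (18) and the Schwarz inequality,
$$\langle|\rho_n-\rho_n'|^\theta\rangle\le Ce^{-c\Gamma n}|\rho_0-\rho_0'|^\theta. \tag{20}$$
The starting points may also be random, if they are independent of the later potentials. If in addition $\rho_n-\rho'_n=O_p(\epsilon)$ for all $n\ge0$, Hölder interpolation between the exponents $\theta$ and $2p$ gives
$$\|\rho_n-\rho_n'\|_p\le C\epsilon\, e^{-c\Gamma n}. \tag{21}$$
In particular, solutions started from 0 at more and more distant sites converge to a stationary solution $\hat\rho_n=O_p(s)$. Hats will denote quantities computed from it. Define $2/\xi=2\gamma+\langle\hat x_1\rangle$. Then (16) gives $1/\xi\le C\Gamma$, and (18) with Jensen's inequality gives $1/\xi\ge c\Gamma$.

We turn to the fluctuations of $S_L$, and first show that
$$S_n=\hat S_n+O_p(\delta). \tag{22}$$
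With $D_n=\rho_n-\hat\rho_n$ we have
$$x_n-\hat x_n=2v_n{\rm Re}(aD_{n-1})+O(w^2|D_{n-1}|), \tag{23}$$
and $\|D_n\|_p\le Cqe^{-c\Gamma n}$ by (21). The second terms in (23) sum to $O_p(s^2)$ and the first terms to $O_p(sq)$. This proves (22) unless $E=0$ and $s\le1/2$. In that case $\gamma\ge c\Gamma$, and we iterate
$$D_n=\lambda^2D_{n-1}\left[1-av_n(2+\rho_{n-1}+\hat\rho_{n-1})+O(w^2)\right]$$
to get $\|D_n-\lambda^{2n}D_0\|_p\le C(w\sqrt n+w^2n)e^{-c\Gamma n}$. Since ${\rm Re}(a\lambda^{2n}r_0)=0$, it follows that $\|{\rm Re}(aD_n)\|_p\le Cse^{-c\Gamma n}$. The first terms in (23) then sum to $O_p(s^2)$, as required.

Next we use Gordin's martingale method [13]. The function $f(\rho)=\langle\ln|1+av(1+\rho)|^2\rangle$ has Lipschitz constant $O(w^2)$, because $\langle v\rangle=0$. Let
$$h(\rho)=\sum_{n\ge0}\left[\langle f(\rho_n)\rangle_{\rho_0=\rho}-\langle\hat x_1\rangle\right].$$
By (20), $|h|\le Cs^2$. In region (i), where $\theta=1$, the Lipschitz constant of $h$ is also $O(s^2)$. The variables
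$$d_n=\hat x_n-\langle\hat x_1\rangle+h(\hat\rho_n)-h(\hat\rho_{n-1})$$
are stationary martingale differences, and we define $\sigma^2=\langle d_1^2\rangle$.

By (16), a sum of at most $\ell$ consecutive $\hat x_n$ has $p$-norm at most $Cs(s+|{\rm Re}\,a|)\le C\delta$. The same then holds for the $d_n$. Hence $\sigma^2\le C\Gamma\delta^2$, and summing over blocks gives
$$\hat S_n-\langle\hat S_n\rangle=O_p(\delta\sqrt{1+\Gamma n}),\qquad ({\rm var}\,\hat S_n)^{1/2}=\sigma\sqrt n+O(\delta). \tag{24}$$

The matching lower bound on $\sigma$ needs a separate argument in each region. In region (i), Eq. (17) gives $\hat\rho_0=\hat\zeta+O_p(s^2)$ with $\hat\zeta=-a\sum_{j\ge1}\lambda^{2j}v_{1-j}$. Varying $v_1$ changes $h(\hat\rho_1)$ by only $O(ws^2)$. Since $w\le Cs$, Eq. (16) yields
$$d_1=2v_1{\rm Re}(a\hat\zeta)+\left[2v_1{\rm Re}\,a-(v_1^2-w^2){\rm Re}(a^2)\right]+O_p(ws^2). \tag{25}$$
The first term and the bracket are orthogonal. The first term has mean square
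$$4w^4\sum_{j\ge1}[{\rm Re}(a^2\lambda^{2j})]^2\asymp w^2s^2.$$
To see this, note that $a^2\lambda^{2j}$ is real at $E=0$, while for $E\neq0$ we have $|\sin2k_s|\ge c$, so two consecutive values cannot both be nearly imaginary. The norm of the bracket is $2w|{\rm Re}\,a|+O(ws)$. For small $s_0$, therefore, $\sigma\asymp w(s+|{\rm Re}\,a|)\asymp\sqrt\Gamma\,\delta$.

In region (ii), $\delta\asymp1$ and we must show that $\ell\sigma^2\ge c$. Now $\ln|A_\ell|^2$ and $\sum_{j\le\ell}d_j$ differ by a bounded amount. So there is a constant $A_*$ such that $|A_\ell|>A_*$ implies $\sum_{j\le\ell}d_j\ge1$. It suffices to prove $P(|A_\ell|>A_*)\ge c$ for every $\rho_0$.

We do this by biasing the ensemble towards a Bragg mirror. Put
$$\phi_j=\frac\Lambda\ell\cos2k(j-1),\qquad F_\pm=\prod_{j=1}^\ell\left(1\pm\frac{\phi_jv_j}{w^2}\right),\qquad F=\frac{F_++F_-}2.$$
For fixed $\Lambda$ and small $w_0$ we have $F\ge0$, $\langle F\rangle=1$ and $\langle F^2\rangle\le e^{\Lambda^2/s_0^2}$. Because $g(v)$ is affine in $v$, we have exactly
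$$\langle F_\pm\,g(v_\ell)\cdots g(v_1)\rangle=g(\pm\phi_\ell)\cdots g(\pm\phi_1). \tag{26}$$
Let $U={\rm diag}(e^{-ik},e^{ik})$ and let $\tau_y,\tau_z$ be Pauli matrices. Then
$$U^{-j-1}g(\pm\phi_{j+1})U^{j}=1+\gamma\tau_z\pm\frac{a\Lambda}{\ell}\cos2kj\begin{pmatrix}1&e^{2ikj}\\-e^{-2ikj}&-1\end{pmatrix}+O(\ell^{-2}).$$
The third term has mean $\pm\Lambda'\tau_y/\ell+O(\ell^{-2})$ over $j$, where $\Lambda'=\Lambda/(4\sin k)$ for $E\ne0$ and $\Lambda'=\Lambda/2$ for $E=0$. Its oscillating part has partial sums $O(1/\ell)$. Multiplying the factors in groups of about $\sqrt\ell$ shows that (26) equals
$$U^\ell\exp(\gamma\ell\tau_z\pm\Lambda'\tau_y)+O(\ell^{-1/2}).$$
The half-sum of the two exponentials is diagonal, with first entry at least $\cosh\Lambda'$. Choosing $\Lambda$ large and then $w_0$ small, we obtain $|\langle FA_\ell\rangle|\ge2A_*$. Samples with $|A_\ell|\le A_*$ contribute at most $A_*$ to this average, so
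$$A_*\le\|F\|_2\,\|A_\ell\|_4\,P(|A_\ell|>A_*)^{1/4}.$$
Both norms are bounded, which proves the claim.

In region (iii), Eqs. (22) and (24) show that $\sigma$ is a uniform limit of the continuous functions $({\rm var}\,S_n/n)^{1/2}$. By compactness we need only exclude $\sigma=0$. If $\sigma=0$, then $|\ln|A_n|^2-2n/\xi|\le C$ almost surely for the stationary solution. By continuity this holds whenever the starting point and the potentials lie in the supports of their laws, and in particular for a constant potential $v$. Thus $g(v)$ has an eigenvalue of modulus $e^{1/\xi}$. Its trace $E-i\eta-v$ then lies on the ellipse with semi-axes $2\cosh(1/\xi)$ and $2\sinh(1/\xi)$. At most two real $v$ have this property, whereas $v$ has a density. Hence $\sigma^2\asymp\Gamma\delta^2$ in all three regions.

To prove (5) it suffices to treat sequences with $\Gamma\to0$ on which $s$ either tends to zero or stays bounded below. If $s\to0$ we use (25), where now $w^2=o(ws)$. The sum over $j$ is asymptotic to $|a|^4/(8\gamma)$, so
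$$\sigma^2\sim\frac{w^4}{16\eta\sin^3k}\,(1+2E^2\kappa). \tag{27}$$
This is (5) for $y\to\infty$.

If $s$ stays bounded below, take $n=\Lambda\ell$ with $\Lambda$ a fixed integer. Summing the powers of (15), now without averaging, shows that $\|\sum_{j<n}\hat\rho_j^\nu\|_2$ stays bounded for $\nu=1,2$. By (16), $\hat S_n$ then differs from $\sum2v_j{\rm Re}(a\hat\rho_{j-1})$ by a constant and a term that vanishes in mean square. Also $\langle\hat\rho_0^2\rangle\to0$. Comparing with (24) and then letting $\Lambda\to\infty$ gives
$$\sigma^2=2\beta\left[\langle|\hat\rho_0|^2\rangle+o(1)\right].$$
Up to $O(\eta)$, $|\hat\rho_0|^2$ is the stationary reflectance $R$. Theorem 1 of [9] states that, for $E\ne0$, $R/(1-R)$ is exponential with mean $1/y$, up to an error $O(w+\eta/w)$ in the average of any twice continuously differentiable function of $R$. It also gives $\langle R\rangle\to1$ when $w,y\to0$. So $\langle R\rangle$ equals the integral in (5) up to $o(1)$. The second term of (5) is negligible here, and (5) follows.

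The bulk term becomes Gaussian after a number of blocks that does not depend on $w$ or $\eta$:
$${\rm dist}(\hat S_n-\langle\hat S_n\rangle,\ \sigma\sqrt n\,G)\le C(\Gamma n)^{-1/3}. \tag{28}$$
Here and below we use the elementary inequality
$${\rm dist}(X,X'')\le{\rm dist}(X',X'')+P(|X-X'|>t)+\sup_xP(|X''-x|\le t). \tag{29}$$
We may assume that $\Gamma n$ is large. Split $\hat S_n$ into block sums, and recompute each from the solution restarted at 0 a distance of $m$ blocks earlier. The new block sums are $m$-dependent and $O_p(\delta)$. By (21) and the analogue of (23), each differs from the old one by at most $C\delta e^{-cm}$ in norm. With $m=\lceil C\ln(\Gamma n)\rceil$ the total change has 2-norm at most $\delta/(\Gamma n)$.

For centred $m$-dependent variables $X_i$ whose sum has unit variance, ${\rm dist}(\sum X_i,G)\le75(10m+1)^2\sum\langle|X_i|^3\rangle$ [14]. Since $\sigma\sqrt n\asymp\delta\sqrt{\Gamma n}$, this bound is $Cm^2(\Gamma n)^{-1/2}$ in our case. Together with (24) and (29) it gives (28).

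It remains to study the backscattering factor $Q$ in (14). From now on $N\ge C$. Write
$$\rho_L-r_0=\chi+\Delta,\qquad \chi=(\lambda^{2L}-1)r_0,\qquad \Delta=O_p(s).$$
To control $\ln Q$ we need to know that near-cancellation is rare:
$$P(\sqrt Q\le ts)\le Ct^{1/8}. \tag{30}$$
We may take $t$ small. The event forces $|\psi_{L+1}/\psi_L-e^{-ik}|\le Cts$. Given the other potentials, this confines $v_L$ to an interval of length $Cts$, which has probability at most $Ct/\sqrt\Gamma$. This proves (30) for $t\le\Gamma$.

For $t>\Gamma$, put $n=\lceil\sqrt t/\Gamma\rceil\ge t^{-1/2}$, condition on $\rho_{L-n}$, and apply (17) to the last $n$ sites. Here $s_n=w\sqrt n\asymp t^{1/4}s$. The remainder in (17) exceeds $s_n^{3/2}$ with probability at most $Cs_n$. The coefficients in $\zeta_n$ are bounded. Of any two consecutive ones, at least one has modulus $\ge c$, because $|1-\lambda^2|\ge c$ and $|\lambda|^{2n}\ge c$. So the real or the imaginary part of $\zeta_n$ has variance at least $cs_n^2$. By the classical Berry–Esseen theorem, $\zeta_n$ falls in a given disc of radius $ts+s_n^{3/2}$ with probability at most $C(t^{3/4}+s_n^{1/2}+n^{-1/2})\le Ct^{1/8}$. This proves (30).

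It follows that $P(\sqrt Q\le tq)\le Ct^{1/16}$. This is immediate if $\eta\le s$. If $\eta>s$, then $\eta\ge c\Gamma$ and $|\chi|\asymp q$. For small $t$ the event then requires $|\Delta|\ge cq$, which has probability at most $C(s/q)^{1/8}$. By (30) its probability is also at most $C(tq/s)^{1/8}$, and we take the geometric mean of the two bounds.

Let $Q_0=|\chi|^2+s^2\asymp q^2$. The last estimate and $Q=O_p(q^2)$ give $\ln(Q/Q_0)=O_p(1)$. Moreover,
$$Q-Q_0=2{\rm Re}(\bar\chi\Delta)+|\Delta|^2-s^2=O_p(\delta).$$
At $E=0$ this uses that $\chi$ is real and $\zeta_L$ imaginary, so that ${\rm Re}\,\Delta=O_p(s^2)$. The inequality $|\ln x|\le2|x-1|(1+|\ln x|)$ and Hölder's inequality now give
$$\ln Q=\ln Q_0+O_p(b). \tag{31}$$
With (14), (22) and (24), this identifies $\xi$ and $\sigma$ with the limits in (A), whose proof is now complete.

The speckle variable fluctuates on the same scale. The moments of $\ln\Omega_\kappa$ are finite and continuous in $\kappa\geq 0$. As $\kappa\to\infty$ we have, with all moments,
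$$\sqrt\kappa\,\ln(\Omega_\kappa/\kappa)\to2\,{\rm Re}\,Z\quad(E\neq0),\qquad \kappa\ln(\Omega_\kappa/\kappa)\to G_1^2\quad(E=0). \tag{32}$$
Since $q^2/s^2\asymp1+\kappa$, it follows that $\|\ln\Omega_\kappa-\langle\ln\Omega_\kappa\rangle\|_p\asymp b$. The ratio of the bulk fluctuation to the end fluctuation is therefore
$$\sigma\sqrt L/b\asymp q^2\sqrt N. \tag{33}$$

We can now prove (6). Suppose first that $q>N^{-1/5}$, so that $b\le CN^{-1/10}\sigma\sqrt L$. Up to constants, $\ln R_4=\hat S_L+O_p(b)$ and $Y=\sigma\sqrt L\,G+O_p(b)$. We apply (28), and (29) with $t=N^{-1/12}\sigma\sqrt L$, bounding the middle term of (29) by a fifth moment. After centring, both variables are within $CN^{-1/12}$ of $\sigma\sqrt L\,G$, which proves (6) in this case.

Suppose next that $q\le N^{-1/5}$, so that $\Gamma\asymp\eta$. Choose $m=\lceil C\ln N\rceil$ with $|\lambda|^{2m\ell}\le1/N$, put $n=L-m\ell$, and define
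$$\tilde\zeta=-a\sum_{n<j\le L}\lambda^{2(L-j+1)}v_j,\qquad \tilde Q=|\chi+\tilde\zeta|^2.$$
The variable $\tilde Q$ is exactly independent of $\hat S_n$. By (17), $\Delta-\tilde\zeta=O_p(s^2+s\eta+s/N)=O_p(sN^{-1/5})$. Hence
$$Q-\tilde Q=2{\rm Re}[\bar\chi(\Delta-\tilde\zeta)]+|\Delta|^2-|\tilde\zeta|^2=O_p(\delta N^{-1/5}),$$
where at $E=0$ the first term is $2\chi\,{\rm Re}\,\Delta=O_p(\eta s^2)$.

By (14), (22) and (24), $R_4={\rm const}\cdot Qe^{\varepsilon}e^{\hat S_n}$ with $\varepsilon=O_p(\delta\sqrt m)$. When $|\varepsilon|\le1$, the factor $e^\varepsilon$ changes $Q$ by at most $2Q|\varepsilon|=O_p(q^2\delta\sqrt m)$. Markov's inequality with $p=30$ gives
$$P\left(|Qe^\varepsilon-\tilde Q|>\delta N^{-1/6}\right)\le C/N. \tag{34}$$

Put $\alpha^2=|\chi|^2/\kappa$. Both $\alpha^2$ and $\langle|\tilde\zeta|^2\rangle$ equal $w^2/(8\eta\sin k)$ up to factors $1+O(\eta+1/N)$. For $E\ne0$ we have $\langle\tilde\zeta^2\rangle=O(w^2)=O(\eta\alpha^2)$, while at $E=0$ the variable $\tilde\zeta$ is imaginary and $\chi$ real. The third absolute moments of the terms of $\tilde\zeta/\alpha$ sum to $O(\sqrt\eta)$.

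For a sum of independent centred vectors in the plane with unit total covariance, the probability of any convex set differs from its Gaussian value by at most a constant times the sum of the third absolute moments [15]. We apply this to discs, and its one-dimensional version at $E=0$. The result is
$${\rm dist}(\tilde Q,\ \alpha^2\Omega_\kappa)\le C(\sqrt\eta+1/N)\le CN^{-1/10}. \tag{35}$$
Furthermore, $\alpha^2\Omega_\kappa$ falls in any interval of length $t\delta$ with probability at most $C\sqrt t$. At $E=0$ this is clear, since $\alpha^2\asymp\delta$. For $E\neq0$ it holds because $\alpha^2\sqrt{1+\kappa}\asymp\delta$ and the density of $\Omega_\kappa$ is $e^{-x-\kappa}I_0(2\sqrt{\kappa x})\le C(1+\kappa)^{-1/2}$.

By (34), the distribution function of $R_4$ lies, up to $C/N$, between those obtained on replacing $Qe^\varepsilon$ by $\tilde Q\pm\delta N^{-1/6}$. Conditioning on $\hat S_n$ and using the last two estimates, we may replace these by an independent $\alpha^2\Omega_\kappa$ at a cost $CN^{-1/12}$. By (28) we may then replace the centred $\hat S_n$ by $\sigma\sqrt n\,G$. Changing $n$ to $L$ costs $O(m/N)$. This completes the proof of (6).

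To obtain (7), measure both variables in units of $({\rm var}\,Y)^{1/2}\asymp b+\delta\sqrt N$. After centring, each is $O_p(1)$, by (22), (24) and (31). By (6) the means of $\ln R_4$ and $\mu+Y$ then differ by $O(1)$. Taking one of these means as the origin, the two distribution functions differ by at most $C\min(N^{-1/12},|x|^{-p})$. Integrating against $j|x|^{j-1}$ with $p=13j$ shows that the $j$th moments differ by $O(N^{-1/13})$ for every $j\ge1$. This proves (B).

By these estimates the standardized $\ln R_4$ and the standardized $Y$ have the same limit laws. Pass to a subsequence on which $\kappa$ and $\sigma^2L/{\rm var}(\ln\Omega_\kappa)$ converge in $[0,\infty]$. If $q^4N\to\infty$, the limit is Gaussian by (33). Otherwise the speckle term survives, and by Cramér's decomposition theorem the limit is Gaussian exactly when that term is. For finite $\kappa$ it is not, because its right tail is doubly exponential. For $\kappa\to\infty$, Eq. (32) shows that it is Gaussian if $E\ne0$ and a centred $\chi^2$ variable if $E=0$. Since
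$$q^4\Gamma\asymp(1+\kappa)^2w^4/\Gamma\asymp w^4/\Gamma+\eta^5,$$
these conditions are equivalent to (8).

To pass to $u$, let $\mu_1=\langle\ln R_4\rangle=2L/\xi+2\ln q+O(1)$ tend to infinity. Then ${\rm var}\,Y\le C(1+q^4N)\le C\mu_1$, so $P(\ln R_4<\mu_1/2)\to0$. The function $\ln(1+e^x)-x$ has slope at most 1 in modulus, and at most $e^{-\mu_1/2}$ for $x\ge\mu_1/2$. Hence $u-\ln R_4$ is a constant plus a term whose $p$-norms are all $o(({\rm var}\,Y)^{1/2})$. This proves (C).

Because $q\ge c\Gamma$, we have $q^4N\ge cL/\xi^5$. Thus $L/\xi^5\to\infty$ always produces a log-normal resistance. Conversely, for $|\eta|=w^{2/3}\to0$ the parameter $\kappa$ is constant and $q^4N\asymp L/\xi^5$. For these chains the condition $L/\xi^5\to\infty$ is also necessary.

Finally, consider the kurtosis parameter of [1], $K=-{\rm cum}_4(u)/[2({\rm var}\,u)^2]$. Whenever $\langle\ln R_4\rangle\to\infty$, Eq. (7) gives
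$$K=-\frac{{\rm cum}_4(\ln\Omega_\kappa)}{2\left[{\rm var}(\ln\Omega_\kappa)+\sigma^2L\right]^2}+o(1). \tag{36}$$
For $E\ne0$ and $w^2\ll|\eta|\ll w^{2/3}$, the intensity $\Omega_\kappa$ becomes exponential. Its logarithm is a reflected Gumbel variable, with variance $\pi^2/6$ and fourth cumulant $\pi^4/15$. Using (27),
$$K=-\frac{6}{5\,(1+L/L_*)^2}+o(1),\qquad L_*=\frac{8\pi^2|\eta|\sin^3k}{3w^4}\gg\xi. \tag{37}$$
At the band centre, $K$ tends to $-6$ when $\kappa\to\infty$ and $L|\eta|^5\to0$. At fixed $w$ and $\eta$, in contrast, $K\to0$. The residual values within $\pm0.1$ reported in [1] do not conflict with this: for 6000 exactly Gaussian samples, the standard error of $K$ is already $\frac12\sqrt{24/6000}\approx0.03$.

To summarize, the resistance of a long amplifying or absorbing chain separates into a log-normal factor from the bulk and an independent speckle factor from the illuminated end. The non-Gaussian behaviour proposed in [1] does not survive the limit $L\to\infty$ at fixed parameters. It does occur at arbitrarily large $L/\xi$, exactly when (8) fails, and it can last up to lengths of order $\xi^5$. The asymptotic ratio ${\rm var}(u)/\langle u\rangle$ is of order $\delta^2$, which accounts for the suppression of fluctuations seen in [1]. We do not claim that the exponents in (6) and (7) are optimal. Our constants depend on $E$, so the crossovers near the band centre and the band edges are not covered.
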